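\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\XX{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}
\newcommand{\gen}[2]{\langle #1\mid #2\rangle}

\title[Characteristic polynomials and prescribed entries]{Characteristic polynomials of matrices with $2n-3$ prescribed entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, over an arbitrary field, all possible characteristic polynomials of an $n\times n$ matrix in which at most $2n-3$ entries are prescribed. For $n\geq 4$ the only restrictions come from the trace and from prescribed zeros that force a block triangular form, and this statement fails for $2n-2$ entries. The result extends theorems of Dias da Silva and Zaballa, which allow $n-1$ and $n$ entries, and a theorem of Hershkowitz, which requires the polynomial to split.
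\end{abstract}
\maketitle

\section{Partial matrices}
Let $K$ be a field and write $[n]=\{1,\ldots,n\}$. A \emph{partial matrix} $P$ of order $n$ consists of a set of \emph{prescribed} positions in $[n]\times[n]$, each carrying a value in $K$. The other positions are \emph{free}. A \emph{completion} of $P$ is a matrix over $K$ with the given values in the prescribed positions. We say that $P$ \emph{realizes} a monic polynomial
\[
f=x^n-\tau(f)x^{n-1}+\cdots\in K[x]
\]
if $f$ is the characteristic polynomial of some completion of $P$.

The problem of deciding which polynomials a partial matrix realizes goes back to Mirsky \cite{Mir} and to Farahat and Ledermann \cite{FL}, who prescribed diagonal entries. For entries in arbitrary positions it has been studied in two forms. In the first, $f$ is assumed to split over $K$, so that one prescribes the eigenvalues. London and Minc \cite{LM} solved this form for $n-1$ entries, Oliveira \cite{Oli} treated $n$ entries, and in 1983 Hershkowitz \cite{Her} reached $2n-3$ entries. In the second form $f$ is arbitrary, and eigenvalues in $K$ are no longer available for an induction. Dias da Silva \cite{Dias} solved this form for $n-1$ entries, and in 1986 Zaballa \cite{Zab} solved it for $n$ entries. As far as we know, Zaballa's bound has not been improved since. Surveys of the subject can be found in Cravo \cite{Cra} and in Ikramov and Chugunov \cite{IC}. The purpose of this article is to solve the second form of the problem in the whole range of Hershkowitz's theorem.

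More is known under further assumptions on the field or on the positions. Over an algebraically closed field, Friedland \cite{Fri} showed that all off-diagonal entries may be prescribed, and Helton, Rosenthal and Wang \cite{HRW} studied when a generic polynomial is realized. These results do not produce completions over a field such as $\mathbb{Q}$, $\mathbb{R}$ or $\mathbb{F}_2$. Prescribed blocks were considered by Cravo, Dias da Silva and Silva \cite{CDS} and by Cravo and Silva \cite{CS}. Over finite fields, Ram \cite{Ram} counts the completions in a given similarity class for several families of positions.

There are two evident restrictions on $f$. If the whole diagonal is prescribed, then so is $\tau(f)$. To describe the other restriction, call a position a \emph{zero of $P$} if it is off the diagonal and is prescribed with the value $0$. The partial matrix $P$ is \emph{reducible} if there is a nonempty proper subset $S\subset[n]$ such that all positions in $S\times([n]\setminus S)$ are zeros of $P$, and \emph{irreducible} otherwise. A reducible partial matrix realizes only reducible polynomials. Our main theorem says that there are no other restrictions.

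\begin{theorem}\label{thm:main}
Let $P$ be an irreducible partial matrix of order $n\geq4$, over any field, with at most $2n-3$ prescribed positions. Then $P$ realizes a monic polynomial $f$ of degree $n$ if and only if some diagonal position is free or the prescribed diagonal values add up to $\tau(f)$. In that case the completion can be chosen to be nonderogatory.
\end{theorem}

For reducible $P$, consider the directed graph on $[n]$ which has an arc from $c$ to $m$ whenever $c\neq m$ and $(m,c)$ is not a zero of $P$. The vertex sets of its strongly connected components will be called the \emph{blocks} of $P$.

\begin{theorem}\label{thm:reducible}
Let $P$ be a reducible partial matrix of order $n$, over any field, with at most $2n-3$ prescribed positions, and let $B_1,\ldots,B_s$ be its blocks. Then $P$ realizes $f$ if and only if $f=f_1\cdots f_s$, where $f_i\in K[x]$ is monic of degree $|B_i|$, and $f_i=x-a$ whenever $B_i=\{m\}$ and the position $(m,m)$ is prescribed with value $a$.
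\end{theorem}

If $f$ splits, then factorizations with any given degrees exist, and the two theorems reduce to that of Hershkowitz. The following example shows that the number $2n-3$ cannot be increased.

\begin{example}\label{eg:sharp}
For $n\geq3$, prescribe the value $0$ at the $2n-2$ positions $(1,c)$ and $(2,c)$ with $c\neq3$. This partial matrix is irreducible and has a free diagonal position. The first two rows of any completion are linearly dependent, so every realized polynomial is divisible by $x$.
\end{example}

The proof of Theorem \ref{thm:main} is elementary and treats all fields at once. It rests on a version of Heymann's lemma from linear control theory in which the feedback is subject to linear constraints (Lemma \ref{lem:feedback}).

In Section \ref{sec:feedback} we prove this lemma and use it to construct completions with a given cyclic vector. The two theorems above are proved in Section \ref{sec:main}. The Appendix deals with irreducible partial matrices of order three, for which there are two exceptional families.

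\section{Cyclic vectors and feedback}\label{sec:feedback}
Let $V$ be a finite-dimensional vector space over $K$. Given an operator $X$ on $V$ and a subspace $U$, denote by $\gen{X}{U}$ the smallest $X$-invariant subspace containing $U$. Thus a vector $e$ is \emph{cyclic} for $X$ if $\gen{X}{Ke}=V$, and $X$ is nonderogatory if and only if it has a cyclic vector.

For $e\in V$ and $\ell\in V^*$, let $e\ell$ be the operator $v\mapsto\ell(v)e$. If $e_1,\ldots,e_n$ is the standard basis of $K^n$, then adding $e_m\ell$ to a matrix changes only row $m$, and it preserves the entry $(m,c)$ when $\ell(e_c)=0$. We will often use the following observation.
\begin{equation}\label{eq:invariant}
\text{If $e\in R$, then $R$ is $X$-invariant if and only if it is $(X+e\ell)$-invariant.}
\end{equation}
The next lemma is classical; see Farahat and Ledermann \cite{FL} and Wonham \cite{Won}.

\begin{lemma}\label{lem:pole}
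Suppose $e$ is cyclic for $X$, and let $f$ be monic of degree $n=\dim V$. There is $\ell\in V^*$ such that $X+e\ell$ has characteristic polynomial $f$. The vector $e$ is cyclic for $X+e\ell$.
\end{lemma}
\begin{proof}
Write $\adj(xI-X)e=\sum_{i=0}^{n-1}x^{n-1-i}v_i$. Each $v_i$ is the sum of $X^ie$ and a linear combination of $e,Xe,\ldots,X^{i-1}e$, so the $v_i$ form a basis of $V$. The first assertion follows from
\[
\det(xI-X-e\ell)=\det(xI-X)-\sum_{i=0}^{n-1}\ell(v_i)x^{n-1-i},
\]
and the second from \eqref{eq:invariant}.
\end{proof}

We now come to the main tool. The case $W=0$ is essentially Heymann's lemma \cite{Hey}, and the idea of defining $\ell$ on one vector at a time is taken from the proof of that lemma by Hautus \cite{Hau}.

\begin{lemma}\label{lem:feedback}
Let $X$ be an operator on $V$, let $e\in V$, and let $U,W$ be subspaces with $\dim W\leq\dim U$. Suppose that $W\neq U$ or $XU\not\subseteq U$. Then there is $\ell\in V^*$, vanishing on $W$, such that
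\[
\gen{X+e\ell}{U}=\gen{X}{U+Ke}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:invariant}, it is enough to find $\ell$ vanishing on $W$ with $e\in\gen{X+e\ell}{U}$.

Consider pairs $(E,\ell)$, where $E\supseteq W$ is a subspace of $V$ and $\ell\in E^*$ vanishes on $W$. Let $R(E,\ell)$ be the smallest subspace $R\supseteq U$ such that
\[
Xv+\ell(v)e\in R\qquad\text{for all }v\in R\cap E.
\]
This subspace can only grow when $\ell$ is extended to a larger domain, and $R(V,\ell)=\gen{X+e\ell}{U}$. It therefore suffices to find a pair with $e\in R(E,\ell)$.

Call a pair \emph{open} if $\dim R(E,\ell)\geq\dim E$ and $R(E,\ell)\neq E$. The pair $(W,0)$ is open: we have $\dim R(W,0)\geq\dim U\geq\dim W$, and the equality $R(W,0)=W$ would give $W=U$ and $XU\subseteq U$. Choose an open pair $(E,\ell)$ with $\dim E$ as large as possible, and put $R=R(E,\ell)$. Then $R\not\subseteq E$, so we may pick $v\in R\setminus E$. For $t\in\{0,1\}$, extend $\ell$ to a functional $\ell_t$ on $E'=E+Kv$ by $\ell_t(v)=t$. The subspace $R_t=R(E',\ell_t)$ contains $R$ and $Xv+te$.

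We claim that $e$ lies in $R_0$ or in $R_1$. If $Xv+te\in R$ for some $t$, then $R_{1-t}$ contains both $Xv$ and $Xv+e$, and the claim holds. Otherwise $\dim R_t>\dim R$, and hence $\dim R_t\geq\dim E'$, for both values of $t$. The pairs $(E',\ell_t)$ are not open, by the choice of $E$, so $R_0=E'=R_1$. This subspace contains $Xv$ and $Xv+e$, and the claim holds again.
\end{proof}

\begin{example}
The bound on $\dim W$ is needed. Take $V=K^3$, $U=Ke_1$, $W=Ke_1+Ke_2$ and $e=e_3$, and let $Xe_1=e_2$ and $Xe_2=Xe_3=0$. Then $\gen{X+e\ell}{U}=W$ for every $\ell$ vanishing on $W$.
\end{example}

Repeated use of Lemma \ref{lem:feedback} allows us to impose constraints on all rows.

\begin{proposition}\label{prop:control}
Let $\dim V=n$, let $U$ be a nonzero subspace, and let $(e_m)_{m\in M}$ be a basis of a complement of $U$. Given an operator $X_0$ and subspaces $W_m\subseteq V$ for $m\in M$, set
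\[
\XX=\Big\{X_0+\sum_{m\in M}e_m\ell_m:\ \ell_m\in V^*\text{ vanishes on }W_m\Big\}.
\]
For $S\subseteq M$, write $V_S=U+\spn\{e_m:m\in M\setminus S\}$. Assume that
\begin{enumerate}
\item $\sum_{m\in M}\dim W_m\leq 2n-3$, and
\item there is no nonempty $S\subseteq M$ for which $V_S$ is invariant under all members of $\XX$.
\end{enumerate}
Then $\gen{X}{U}=V$ for some $X\in\XX$.
\end{proposition}
\begin{proof}
We argue by induction on $s=|M|$. There is nothing to prove for $s=0$. If $s=1$, then $U=V_M$ is a hyperplane, and any $X\in\XX$ that does not preserve it will do.

Let $s\geq2$ and put $d=\dim U=n-s$. Since
\[
s(d+1)-(2n-2)=(s-2)(d-1)\geq0,
\]
condition (1) provides an index $a\in M$ with $\dim W_a\leq d$.

If $W_a=U$, we first shrink $\XX$. By (2) with $S=M$, some member of $\XX$ does not preserve $U$. We may take this member as $X_0$ without changing $\XX$. Choose $v\in U$ and $k\in M$ such that the $e_k$-coordinate of $X_0v$ modulo $U$ is nonzero, and replace $W_k$ by $W_k+Kv$. For every $X$ in the smaller family, $Xv$ has the same nonzero $e_k$-coordinate. In particular $XU\not\subseteq U$. Condition (2) continues to hold. Indeed, if $k\in S$, then $Xv\notin V_S$, while if $k\notin S$, then the invariance of $V_S$ does not depend on $\ell_k$, by \eqref{eq:invariant}. The sum in (1) has grown by at most $1\leq\dim W_a$.

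Whether or not $\XX$ was shrunk, we now have $\sum_{m\neq a}\dim W_m\leq2n-3$. For $S\subseteq M\setminus\{a\}$, the invariance of $V_S$ does not depend on $\ell_a$. Hence the induction hypothesis applies to $U+Ke_a$ and $M\setminus\{a\}$, and yields $X\in\XX$ with $\gen{X}{U+Ke_a}=V$. By construction, $W_a\neq U$ or $XU\not\subseteq U$. Lemma \ref{lem:feedback} gives $\ell$ vanishing on $W_a$ with $\gen{X+e_a\ell}{U}=V$, and $X+e_a\ell$ belongs to $\XX$.
\end{proof}

\section{The main result}\label{sec:main}
A \emph{line} of a partial matrix is a row or a column.

\begin{definition}
A partial matrix of order $n$ is \emph{universal} if every monic polynomial of degree $n$ is the characteristic polynomial of a nonderogatory completion.
\end{definition}

Universality and irreducibility are both preserved by transposition and by permuting rows and columns simultaneously. We start with the case of a line that contains no prescribed position.

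\begin{proposition}\label{prop:free}
Let $P$ be an irreducible partial matrix of order $n\geq2$ with at most $2n-3$ prescribed positions. If some line of $P$ is entirely free, then $P$ is universal.
\end{proposition}
\begin{proof}
After transposing we may assume that row $r$ is free. Apply Proposition \ref{prop:control} with $V=K^n$, $U=Ke_r$, $M=[n]\setminus\{r\}$, any completion $X_0$, and
\[
W_m=\spn\{e_c:(m,c)\text{ is prescribed}\}.
\]
The subspace $V_S=\spn\{e_c:c\notin S\}$ is invariant under all members of $\XX$ only if every position in $S\times([n]\setminus S)$ is a zero of $P$. Thus (2) holds by irreducibility, and there is a completion for which $e_r$ is cyclic. By Lemma \ref{lem:pole}, any characteristic polynomial can be obtained by changing row $r$.
\end{proof}

From here until the proof of Theorem \ref{thm:main}, we assume that $P$ is irreducible of order $n\geq4$, that it has at most $2n-3$ prescribed positions, and that every line contains a prescribed position. If $z_m$ is the number of prescribed positions in row $m$, then
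\begin{equation}\label{eq:excess}
z_m\geq1\quad\text{for all }m,\qquad\sum_{m=1}^n(z_m-1)\leq n-3.
\end{equation}
The same inequalities hold for the columns. A line is \emph{light} if it contains exactly one prescribed position, and \emph{heavy} if it contains at least $n-2$ zeros of $P$. By \eqref{eq:excess}, a heavy row contains no prescribed positions besides $n-2$ zeros, and all other rows are then light. The same is true of a heavy column.

\begin{proposition}\label{prop:diagonal}
Suppose that some diagonal position of $P$ is free, and that the prescribed position of every light row is on the diagonal. Then $P$ is universal.
\end{proposition}
\begin{proof}
Number the indices so that $z_1\leq\cdots\leq z_n$. For $3\leq i\leq n$ we have $z_i\leq i-2$, since otherwise the sum in \eqref{eq:excess} would be at least $(i-2)(n-i+1)\geq n-2$. In particular the first three rows are light. Let $k$ be the smallest index for which $(k,k)$ is free, so that $k\geq4$. Put
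\[
U_i=\spn\{e_1,\ldots,e_i\},\qquad W_i=\spn\{e_c:(i,c)\text{ is prescribed}\}.
\]

Fix $f$ and begin with any completion $X$. It satisfies $\gen{X}{U_n}=K^n$. For $i=n,n-1,\ldots,2$ in turn, we apply Lemma \ref{lem:feedback} with $U=U_{i-1}$ and $e=e_i$, and so change row $i$ in such a way that $\gen{X}{U_{i-1}}=K^n$. The subspace $W$ is chosen as follows.
\begin{itemize}
\item If $i>k$, take $W=W_i$. Then $\dim W\leq i-2<\dim U$.
\item If $i=k$, first alter the entry $(k,k)$ so that $\tr X=\tau(f)$. This does not affect $\gen{X}{U_k}$, by \eqref{eq:invariant}. Then take $W=W_k+Ke_k$. We have $\dim W\leq k-1$, and $W\neq U$ because $e_k\in W$.
\item If $i<k$, take $W=W_i$. We have $\dim W\leq i-1$, and $W\neq U$ because $e_i\in W$.
\end{itemize}
Each step preserves the prescribed entries, and for $i\leq k$ the application of the lemma also preserves the diagonal. We end with a completion $X$ of trace $\tau(f)$ for which $e_1$ is cyclic. Choose $\ell$ by Lemma \ref{lem:pole} so that $X+e_1\ell$ has characteristic polynomial $f$. Comparing traces gives $\ell(e_1)=0$. As $(1,1)$ is the only prescribed position in the first row, $X+e_1\ell$ is a completion.
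\end{proof}

In the remaining cases we ignore the prescribed entry of a light row, apply Lemma \ref{lem:pole} to that row, and then restore the entry by an elementary similarity. Such similarities are a standard device in this subject (see \cite{Her,Oli}). The next definition describes the positions that control their effect.

\begin{definition}
Let row $r$ be light with prescribed position $(r,j)$, and let column $k$ be light with prescribed position $(h,k)$. We call $(r,k)$ a \emph{light pair} if $r\neq k$ and the positions $(r,j)$ and $(h,k)$ are distinct and not both on the diagonal. The \emph{corners} of the pair are the positions $(k,j)$ and $(h,r)$.

A free off-diagonal position is \emph{critical} if prescribing the value $0$ there makes $P$ reducible.
\end{definition}

For a light pair we have $j\neq k$ and $h\neq r$, so the corners are off the diagonal. They are distinct, since $(k,j)=(h,r)$ would put both prescribed positions on the diagonal. Transposition turns $(r,k)$ into the light pair $(k,r)$ and interchanges the roles of the two corners.

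\begin{proposition}\label{prop:pair}
If some light pair has a corner that is free and not critical, then $P$ is universal.
\end{proposition}
\begin{proof}
Transposing if necessary, we may assume that $(h,r)$ is free and not critical. If $(k,j)$ is a zero of $P$, we transpose once more. In either case we arrive at the following situation: $(k,j)$ is not a zero of $P$, and $(h,r)$ is a zero of $P$ or is free and not critical. Let $Q$ be obtained from $P$ by prescribing $0$ at $(h,r)$ and, if $(k,j)$ is free, prescribing $1$ at $(k,j)$. Then $Q$ is irreducible.

We claim that there is a matrix $X$ which agrees with $Q$ outside row $r$ and has $e_r$ as a cyclic vector. Let us first deduce the proposition from the claim. By Lemma \ref{lem:pole}, we may change row $r$ so that $X$ has any given characteristic polynomial. For $t\in K$, put
\[
Y=(I+tE_{rk})X(I-tE_{rk}),
\]
where $E_{rk}$ is a matrix unit. The matrix $Y$ is similar to $X$ and agrees with $X$ outside row $r$ and column $k$. The only prescribed positions of $P$ in these two lines are $(r,j)$ and $(h,k)$, and
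\begin{equation}\label{eq:similarity}
Y_{rj}=X_{rj}+tX_{kj},\qquad Y_{hk}=X_{hk}-tX_{hr}.
\end{equation}
Since $X_{kj}\neq0$ and $X_{hr}=0$, a suitable choice of $t$ makes $Y$ a completion of $P$.

We now prove the claim. Let $V=\spn\{e_m:m\neq r\}$. Define $b=\sum_{m\neq r}b_me_m$ by letting $b_m$ be the value of $Q$ at $(m,r)$ if that position is prescribed, and $b_m=1$ otherwise. Thus $b_m=0$ exactly when $(m,r)$ is a zero of $Q$, and $b\neq0$ by irreducibility. It suffices to find a completion $A$ of the partial matrix obtained by deleting row $r$ and column $r$ from $Q$, such that $b$ is cyclic for $A$. Indeed, let $X$ have $A$ as the corresponding principal submatrix and $b$ as the off-diagonal part of column $r$. An $X$-invariant subspace containing $e_r$ has the form $Ke_r\oplus U'$, where $U'\subseteq V$ is $A$-invariant and contains $b$.

Next we choose an index $p\neq r$ with $b_p\neq0$ such that $Q$ has at most $2n-5$ prescribed positions outside row $r$, row $p$ and column $r$. Note that $P$ has at most $2n-4$ prescribed positions outside row $r$.
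\begin{itemize}
\item If $j=r$, take $p=k$. Both corners lie in column $r$, and row $p$ contains a prescribed position of $P$, so the bound holds.
\item If $j\neq r$, then $(r,r)$ is free. The sets
\[
\{m\neq r:b_m\neq0\}\quad\text{and}\quad\{m\neq r:(m,r)\text{ is prescribed in }P\}
\]
are nonempty, and their union contains the $n-2\geq2$ indices other than $r$ and $h$. So we can choose $p$ in the first set and $q\neq p$ in the second. Discarding $(q,r)$ and row $p$ removes at least two prescribed positions of $P$. Since $(k,j)$ is the only corner outside column $r$, the bound holds.
\end{itemize}

Apply Proposition \ref{prop:control} to the space $V$ of dimension $n-1$, with $U=Kb$, $M=[n]\setminus\{r,p\}$, any completion of the submatrix as $X_0$, and
\[
W_m=\spn\{e_c:c\neq r\text{ and }(m,c)\text{ is prescribed in }Q\}.
\]
Condition (1) has just been checked. To check (2), suppose that $V_S$ is invariant under all members of $\XX$, where $S\subseteq M$ has $s\geq1$ elements. For $m\in S$ we have $e_m\notin V_S$. Hence every functional vanishing on $W_m$ vanishes on $V_S$, that is, $V_S\subseteq W_m$. The coordinates that do not vanish identically on $V_S$ are those in
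\[
T=\big([n]\setminus(S\cup\{r\})\big)\cup\{m\in S:b_m\neq0\}.
\]
It follows that all positions in $S\times T$ are prescribed in $Q$.

If $b_m=0$ for all $m\in S$, then $V_S$ is spanned by the $e_c$ with $c\notin S\cup\{r\}$. Its invariance shows that all positions in $S\times([n]\setminus S)$ are zeros of $Q$, which is impossible. Therefore $|T|\geq n-s$.

We show that $z_m\geq n-s$ for all $m\in S$. This is clear for $m\neq k$, since $r\notin T$ and $P$ differs from $Q$ only at the corners. Suppose $k\in S$. If $b_k\neq0$, then $k\in T$ and $(k,k)$ is prescribed. As column $k$ is light, this gives $h=k$ and $b_k=b_h=0$, a contradiction. So $b_k=0$ and $k\notin T$. Now $(k,r)$ is a zero of $Q$, which means that it is a zero of $P$ or that $h=k$. In both cases row $k$ of $P$ has a prescribed position in a column outside $T$, namely $(k,r)$ or $(k,k)$. This makes up for the possible loss of $(k,j)$, and $z_k\geq|T|\geq n-s$.

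Since $1\leq s\leq n-2$, we obtain
\[
\sum_{m\in S}(z_m-1)\geq s(n-s-1)\geq n-2,
\]
contrary to \eqref{eq:excess}. Thus (2) holds, and Proposition \ref{prop:control} provides the matrix $A$.
\end{proof}

Two counting lemmas will supply the light pairs that we need.

\begin{lemma}\label{lem:partner}
Let row $r$ be light with prescribed position $(r,j)$, where $j\neq r$. Then there is a light pair $(r,k)$ whose corner $(k,j)$ is free.
\end{lemma}
\begin{proof}
Suppose column $j$ contains $z$ prescribed positions. By the column version of \eqref{eq:excess}, at most $n-2-z$ of the other columns fail to be light. So there are at least $z+1$ light columns $k\neq j$, and $(k,j)$ is free for one of them. This $k$ differs from $r$ because $(r,j)$ is prescribed.
\end{proof}

\begin{lemma}\label{lem:critical}
If $(a,c)$ is critical, then row $a$ is heavy, or column $c$ is heavy, or there are a heavy row $a'\neq c$ and a heavy column $c'\neq a'$.
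\end{lemma}
\begin{proof}
There is a set $S$, with $a\in S$ and $c\notin S$, such that every position in $S\times([n]\setminus S)$ other than $(a,c)$ is a zero of $P$. Let $s=|S|$. Summing over the rows in $S$ and using \eqref{eq:excess} gives $s(n-s-1)\leq n-2$, so that $s\in\{1,n-2,n-1\}$. The same count for columns gives $s\in\{1,2,n-1\}$. If $s=1$, then row $a$ is heavy, and if $s=n-1$, then column $c$ is heavy. Otherwise $n=4$ and $s=2$. Writing $S=\{a,a'\}$ and $[n]\setminus S=\{c,c'\}$, we find that row $a'$ and column $c'$ are heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition on the diagonal is clearly necessary. Suppose that the whole diagonal is prescribed and adds up to $\tau(f)$, and make one diagonal position free. The new partial matrix is irreducible, and any completion of it with characteristic polynomial $f$ is a completion of $P$, as one sees by taking traces. It is therefore enough to show that $P$ is universal when it has a free diagonal position. By Proposition \ref{prop:free}, we may also assume that every line contains a prescribed position.

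Suppose first that no line is heavy. Then no position is critical, by Lemma \ref{lem:critical}. If the prescribed position of every light row is on the diagonal, then Proposition \ref{prop:diagonal} applies. Otherwise Lemma \ref{lem:partner} gives a light pair with a free corner, and Proposition \ref{prop:pair} applies.

Now suppose that some line is heavy. After transposing we may assume that it is row $g$. All other rows are then light, and $(g,g)$ is free. In each of the following two cases we exhibit a light pair with a free corner that is not critical.
\begin{itemize}
\item Column $g$ is not heavy. It contains a prescribed position $(r,g)$ with $r\neq g$. Lemma \ref{lem:partner} gives a light pair $(r,k)$ with free corner $(k,g)$, and $k\neq g$. As row $g$ is the only heavy row, none of the alternatives in Lemma \ref{lem:critical} holds for $(k,g)$.
\item Column $g$ is heavy, so that all other columns are light. Let $(g,k)$ be the free off-diagonal position in row $g$, and let $(h,k)$ be the prescribed position in column $k$. Then $h\neq g$ and row $h$ is light, so $(h,g)$ is the free off-diagonal position in column $g$. Choose $r\notin\{g,h,k\}$. The prescribed position in row $r$ is $(r,g)$, and $(r,k)$ is a light pair. Its corner $(h,r)$ is free, because $r\neq k$. The only heavy lines are row $g$ and column $g$, so none of the alternatives in Lemma \ref{lem:critical} holds for $(h,r)$.
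\end{itemize}
In both cases $P$ is universal by Proposition \ref{prop:pair}.
\end{proof}

We turn to the reducible case.

\begin{proof}[Proof of Theorem \ref{thm:reducible}]
After a suitable numbering of the indices, every completion is block triangular with diagonal blocks indexed by $B_1,\ldots,B_s$. This proves necessity.

For the converse, let $B$ be a block of size $d\geq2$. For $m\in B$ and $c\notin B$, at least one of $(m,c)$ and $(c,m)$ is a zero of $P$. Hence $B\times B$ contains at most $2n-3-d(n-d)$ prescribed positions. This number equals $d-1$ if $d=n-1$, and is at most $1$ if $d\leq n-2$. So the restriction of $P$ to $B\times B$ is irreducible, has at most $d-1\leq2d-3$ prescribed positions, and has a free row. It is universal by Proposition \ref{prop:free}. We can therefore complete the $i$th diagonal block so that it has characteristic polynomial $f_i$, and fill the remaining free positions arbitrarily.
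\end{proof}

A nonderogatory matrix is similar to the companion matrix of its characteristic polynomial, so Theorem \ref{thm:main} can be restated in terms of similarity classes.

\begin{corollary}
Let $P$ be an irreducible partial matrix of order $n\geq4$ with at most $2n-3$ prescribed positions and a free diagonal position. Then every nonderogatory $n\times n$ matrix over $K$ is similar over $K$ to a completion of $P$. In particular, if $K=\mathbb{F}_q$, then $P$ has a completion of multiplicative order $q^n-1$.
\end{corollary}

\begin{problem}
Which derogatory similarity classes contain a completion of a given partial matrix with at most $2n-3$ prescribed positions?
\end{problem}

\begin{problem}
Cravo and Silva \cite{CS} considered the eigenvalues of a matrix which is divided into $k\times k$ square blocks of equal size, of which $2k-3$ are prescribed. Describe the possible characteristic polynomials in that setting.
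\end{problem}

\section{Appendix. Partial matrices of order three}
For $n\leq3$ we have $2n-3\leq n$, which is within the range studied by Zaballa \cite{Zab}. We include these orders for completeness. If $n=2$, then some row is free, and Proposition \ref{prop:free} applies to every irreducible $P$.

\begin{proposition}
Let $P$ be an irreducible partial matrix of order $3$ with at most three prescribed positions, and let $f$ be a monic cubic. If the whole diagonal is prescribed, assume that it adds up to $\tau(f)$. Then $P$ realizes $f$, unless one of the following holds after renumbering the indices.
\begin{enumerate}
\item The positions $(1,2)$, $(2,3)$ and $(3,1)$ are zeros of $P$, and there is no $c\in K$ for which $f-c$ splits over $K$.
\item The field $K$ has characteristic $2$, the positions $(1,2)$ and $(2,1)$ are zeros of $P$, the position $(3,3)$ is prescribed with value $\tau(f)$, and $f$ has no root in $K$.
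\end{enumerate}
In these two cases $P$ does not realize $f$.
\end{proposition}
\begin{proof}
As in the proof of Theorem \ref{thm:main}, we may assume that some diagonal position is free and that every line contains a prescribed position. Up to renumbering, two patterns remain.

Suppose $(1,2)$, $(2,3)$ and $(3,1)$ are prescribed. If at least two of the values are nonzero, we may assume that those at $(2,3)$ and $(3,1)$ are. Setting $X_{21}=0$ and $X_{32}=1$ makes $e_1$ cyclic, and we finish by Lemma \ref{lem:pole} and \eqref{eq:similarity} with $(r,k)=(1,3)$. Otherwise we may assume that the three values are $0,0,\gamma$, in this order. The characteristic polynomial of a completion is then
\[
(x-X_{22})\big((x-X_{11})(x-X_{33})-\gamma X_{13}\big)-X_{13}X_{32}X_{21}.
\]
For $\gamma=0$ this gives the criterion in (1). For $\gamma\neq0$, write $f=(x-b)g_b+f(b)$ for $b\in K$. There are $a,b\in K$ with $g_b(a)\neq0$. This is clear if $|K|>2$, while over $\mathbb{F}_2$ the quadratics $g_0$ and $g_1$ are distinct and cannot both equal $x^2+x$. Take $X_{11}=a$ and $X_{22}=b$, and choose $X_{33}$ and $X_{13}=-g_b(a)/\gamma$ so that the second factor above is $g_b$. Since $X_{13}\neq0$, the last term can be made equal to $f(b)$.

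Suppose $(1,2)$, $(2,1)$ and $(3,3)$ are prescribed, the last with value $\delta$. If one of the first two values is nonzero, we may assume that the value at $(2,1)$ is. Setting $X_{31}=0$ and $X_{32}=1$ makes $e_1$ cyclic, and we finish as before. If both values are zero, then the realized polynomials are those of the form
\[
(x-a)(x-b)(x-\delta)-u(x-b)-v(x-a),\qquad a,b,u,v\in K.
\]
We must have $a+b=\tau(f)-\delta$. If this can be arranged with $a\neq b$, then $u$ and $v$ can be chosen to give $f$. It cannot be arranged exactly when $K$ has characteristic $2$ and $\tau(f)=\delta$. In that case $a=b$, and the polynomials above are precisely the cubics with $\tau(f)=\delta$ that have a root in $K$.
\end{proof}

For instance, the partial matrix in (1) does not realize $x^3+x$ over $\mathbb{R}$. Thus Theorem \ref{thm:main} does not extend to $n=3$.

\begin{thebibliography}{99}
\bibitem{Cra} G. Cravo, \emph{Matrix completion problems}, Linear Algebra Appl. 430 (2009), 2511--2540.
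\bibitem{CDS} G. Cravo, J. A. Dias da Silva and F. C. Silva, \emph{Characteristic polynomials and controllability of partially prescribed matrices}, Linear Algebra Appl. 335 (2001), 157--166.
\bibitem{CS} G. Cravo and F. C. Silva, \emph{Eigenvalues of matrices with several prescribed blocks}, Linear Algebra Appl. 311 (2000), 13--24.
\bibitem{Dias} J. A. Dias da Silva, \emph{Matrices with prescribed entries and characteristic polynomial}, Proc. Amer. Math. Soc. 45 (1974), 31--37.
\bibitem{FL} H. K. Farahat and W. Ledermann, \emph{Matrices with prescribed characteristic polynomials}, Proc. Edinburgh Math. Soc. 11 (1958/59), 143--146.
\bibitem{Fri} S. Friedland, \emph{Matrices with prescribed off-diagonal elements}, Israel J. Math. 11 (1972), 184--189.
\bibitem{Hau} M. L. J. Hautus, \emph{A simple proof of Heymann's lemma}, IEEE Trans. Automat. Control 22 (1977), 885--886.
\bibitem{HRW} W. Helton, J. Rosenthal and X. Wang, \emph{Matrix extensions and eigenvalue completions, the generic case}, Trans. Amer. Math. Soc. 349 (1997), 3401--3408.
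\bibitem{Her} D. Hershkowitz, \emph{Existence of matrices with prescribed eigenvalues and entries}, Linear and Multilinear Algebra 14 (1983), 315--342.
\bibitem{Hey} M. Heymann, \emph{Comments on ``On pole assignment in multi-input controllable linear systems''}, IEEE Trans. Automat. Control 13 (1968), 748--749.
\bibitem{IC} Kh. D. Ikramov and V. N. Chugunov, \emph{Inverse matrix eigenvalue problems}, J. Math. Sci. 98 (2000), 51--136.
\bibitem{LM} D. London and H. Minc, \emph{Eigenvalues of matrices with prescribed entries}, Proc. Amer. Math. Soc. 34 (1972), 8--14.
\bibitem{Mir} L. Mirsky, \emph{Matrices with prescribed characteristic roots and diagonal elements}, J. London Math. Soc. 33 (1958), 14--21.
\bibitem{Oli} G. N. de Oliveira, \emph{Matrices with prescribed entries and eigenvalues. I}, Proc. Amer. Math. Soc. 37 (1973), 380--386.
\bibitem{Ram} S. Ram, \emph{Enumerating matrices with prescribed entries in an adjoint orbit}, arXiv:2606.27497 (2026).
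\bibitem{Won} W. M. Wonham, \emph{On pole assignment in multi-input controllable linear systems}, IEEE Trans. Automat. Control 12 (1967), 660--665.
\bibitem{Zab} I. Zaballa, \emph{Existence of matrices with prescribed entries}, Linear Algebra Appl. 73 (1986), 227--280.
\end{thebibliography}
\end{document}
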